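\documentclass[oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ran}{\operatorname{Range}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Moser's normal form for diffeomorphisms]
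{Moser's normal form for diffeomorphisms by the ordinary inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Massetti's normal form for real analytic perturbations of a diffeomorphism with a reducible Diophantine invariant torus. A whole chain of changes of variables is taken as a single unknown, and is found by one application of the inverse function theorem in a Banach space. The differential is needed at one point only, and it is inverted by summing two geometric series. Uniqueness follows from the analytic dependence on the perturbation. Smooth dependence on the frequencies and the translated torus theorems are recovered as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

Let $\T=\R/2\pi\Z$. An integrable twist map $(\theta,r)\mapsto(\theta+\alpha(r),r)$ of the annulus rotates each horizontal circle. By Moser's theorem \cite{Moser62}, a circle with Diophantine rotation number survives small exact area preserving perturbations. R\"ussmann \cite{Russmann70} found what remains of it under an arbitrary small perturbation: a curve that the map sends to one of its vertical translates.

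Massetti \cite{Massetti} extended this result to higher dimension. She derived it from a normal form for diffeomorphisms, the counterpart of the one established by Moser for vector fields \cite{Moser67}. The aim of this note is to give a simpler proof of her normal form.

\subsection*{The normal form}
Fix $\alpha\in\R^n$ and a matrix $A\in\GL_m(\R)$, diagonalizable over $\C$, with eigenvalues $a_1,\dots,a_m$. The eigenvalues may be multiple, and may equal $1$. Set
\[
L(\theta,r)=(\theta+2\pi\alpha,\,Ar),\qquad (\theta,r)\in\T^n\times\R^m,
\]
and call $U(\alpha,A)$ the set of real analytic germs along $\T^n\times\{0\}$ of the form $P=L+(O(r),O(r^2))$. We assume that, for some $\gamma,\tau>0$,
\begin{equation}\label{dio}
|e^{2\pi i k\cdot\alpha}a-a'|\ge\frac{\gamma}{|k|^{\tau}}
\qquad\text{for all } k\in\Z^n\setminus\{0\},\quad a,a'\in\{1,a_1,\dots,a_m\},
\end{equation}
where $|k|=|k_1|+\dots+|k_n|$. The \emph{counter terms} are the elements of
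\[
\Lambda=\{\lambda:(\theta,r)\mapsto(\beta,\,b+Br)\ \mid\ \beta\in\R^n,\ Ab=b,\ [A,B]=0\},
\]
and we write $T_\lambda=\id+\lambda$. The \emph{conjugacies} form the set $\G$ of real analytic diffeomorphisms $G(\theta,r)=(\varphi(\theta),R_0(\theta)+R_1(\theta)r)$ normalized by
\begin{equation}\label{normalization}
\varphi(0)=0,\qquad R_0(0)\in\Ran(A-I),\qquad R_1(0)-I\in\Ran[A,\cdot\,].
\end{equation}

\begin{mainthm}[Normal form, Massetti]\label{A}
Let $P^0\in U(\alpha,A)$. Every real analytic $Q$ close enough to $P^0$ can be written
\[
Q=T_\lambda\circ G\circ P\circ G^{-1}
\]
for exactly one $(G,P,\lambda)\in\G\times U(\alpha,A)\times\Lambda$ near $(\id,P^0,0)$. This triplet depends analytically on $Q$.
\end{mainthm}

As usual, analytic germs are close when they are uniformly close on a given complex neighborhood of the torus. Theorem \ref{main} is the precise version. The weighted Fourier norms of \cite{Massetti} give the same notion, up to an arbitrarily small loss of width.

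\begin{rmk}
The 2016 version of \cite{Massetti} lists only the first condition in \eqref{normalization}. The other two make the existence statement stronger, and uniqueness cannot hold without them, since every $T_\lambda$ commutes with $L$.

The arithmetic hypothesis of \cite{Massetti} is $|2\pi k\cdot\alpha-h\cdot\vartheta-2\pi l|\ge\gamma(1+|k|)^{-\tau}$ for integer $k\neq0$, $l$ and $|h|\le2$, where $\vartheta$ lists the arguments of the eigenvalues in the upper half plane. (It is printed for $k\in\mathbb N^n$ and used for $k\in\Z^n$.) It implies \eqref{dio}, with another $\gamma$. This is clear if $|a|\ne|a'|$. Otherwise $\arg(a'/a)$, or its double when exactly one of $a,a'$ is negative, equals some $h\cdot\vartheta$ modulo $2\pi$, and one applies the hypothesis to $k$ or to $2k$.
\end{rmk}

\subsection*{The method}
The proof in \cite{Massetti} inverts the differential of the operator $\phi(G,P,\lambda)=T_\lambda\circ G\circ P\circ G^{-1}$ at every point of a neighborhood of $(\id,P^0,0)$. This means solving a coupled system in which the counter terms have variable coefficients. It then bounds $\phi''$ and appeals to a Newton scheme in a scale of Banach spaces, with separate results for uniqueness and regularity \cite{Fejoz,MassettiFlows}. Other theorems of this type are in \cite{Zehnder,GvS}. Alazard and Shao \cite{AS} showed that in several KAM problems the Newton scheme can be traded for paradifferential calculus.

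We use none of these tools. We look for maps $H_j=L+h_j$ and changes of variables $g_j$ such that
\begin{equation}\label{chain}
T_\lambda\circ H_0=Q,\qquad g_j\circ H_{j+1}=H_j\circ g_j\quad(j\ge0),
\end{equation}
where $g_j-\id$ is a fixed linear function of $h_j$. We ask that $h_j$ be of size $2^{-j}$ on the domain $|r|<4^{-j}$, and read \eqref{chain} as \emph{one} equation for $\lambda$ and the sequence $(h_j)$. Small divisors cost a power of $j$, which the factor $2^{-j}$ absorbs. The equation is therefore given by a bounded, hence holomorphic, map on a ball of a Banach space. To first order, passing from $h_j$ to $h_{j+1}$ deletes the non resonant terms of low order, contracts the terms $(O(r),O(r^2))$ at the rate $1/4$, and leaves the part in $\Lambda$ unchanged. Since $1/4<1/2<1$, the linearized equation is solved by geometric series.

The ingredients have well known sources. Chains of conjugacies on shrinking domains go back to Kolmogorov \cite{Kolmogorov} and Arnold \cite{Arnold}. R\"ussmann \cite{Russmann10} and P\"oschel \cite{Poschel} showed that they need not converge quadratically. The closest work is that of Koch and Koci\'c \cite{KK1,KK2,KK3}, who rescale the actions and obtain vector fields with an invariant torus as the stable manifold of a sequence of renormalization maps. Finding a decaying orbit by the implicit function theorem in a space of sequences is Irwin's proof of the stable manifold theorem \cite{Irwin}. Our contribution is to apply this device directly to \eqref{chain}, counter terms and normalization included, and to deduce uniqueness from analyticity.

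\subsection*{Translated tori}
For completeness we also recover the two applications of \cite{Massetti}. Suppose that $A$ has simple real eigenvalues, that $\alpha$ is Diophantine, and write
\[
P^0(\theta,r)=(\theta+2\pi\alpha+p_1(\theta)r+O(r^2),\ Ar+O(r^2)).
\]
Let $T_{(\beta,b)}$ denote the translation by $(\beta,b)\in\R^n\times\R^m$.

\begin{mainthm}[Massetti]\label{B}
Every $Q$ close enough to $P^0$ equals $T_{(\beta,b)}\circ G\circ P\circ G^{-1}$, where $G\in\G$, $Ab=b$, and $P\in U(\alpha,\tilde A)$ for some $\tilde A$ near $A$.
\end{mainthm}

\begin{mainthm}[Massetti]\label{C}
If moreover $m=n$ and the average of $p_1$ is invertible, one can achieve $\beta=0$, with $b$ and $R_0(0)$ now free in $\R^n$.
\end{mainthm}

Sections \ref{s:operator} and \ref{s:difference} set up the norms and solve the one difference equation we need. Theorem \ref{A} is proved in section \ref{s:inversion}. Section \ref{s:translated}, which plays no part in that proof, treats the dependence on $(\alpha,A)$ and Theorems \ref{B} and \ref{C}. The appendix recalls some elementary facts on holomorphic maps.

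\section{The normal form operator}\label{s:operator}

From now on all spaces, including $\Lambda$, are complexified, and maps are lifted to $\C^n\times\C^m$.

\subsection{Complex domains}
We use the maximum norm on $\C^n$ and $\C^m$, and put
\[
D(s,\rho)=\{(\theta,r):|\Im\theta|<s,\ |r|<\rho\},\qquad |(\theta,r)|_\rho=\max(|\theta|,|r|/\rho).
\]
Let $\A(s,\rho)$ be the Banach space of bounded holomorphic maps $h=(h^\theta,h^r)$ from $D(s,\rho)$ to $\C^n\times\C^m$ that are $2\pi$-periodic in each angle, with the norm $|h|_{s,\rho}=\sup|h(\theta,r)|_\rho$.

A map of the form $X=(u(\theta),v(\theta)+w(\theta)r)$ will be called \emph{affine}; it is defined for all $r$. The projection onto affine maps is
\[
Jh=\big(h^\theta(\theta,0),\ h^r(\theta,0)+\partial_rh^r(\theta,0)\,r\big).
\]
The condition $P=L+(O(r),O(r^2))$ thus reads $J(P-L)=0$. For $\rho'\le\rho$ we have
\begin{gather}
|X|_{s,\rho}\le|X|_{s,\rho'}\le\frac{\rho}{\rho'}|X|_{s,\rho}\qquad\text{if $X$ is affine},\label{affine}\\
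|Jh|_{s,\rho}\le2|h|_{s,\rho},\qquad |h-Jh|_{s,\rho'}\le3\,\frac{\rho'}{\rho}\,|h|_{s,\rho}.\label{tail}
\end{gather}
Indeed $\sup_{|r|<\rho}|v+wr|/\rho=\max_i(|v_i|/\rho+\sum_l|w_{il}|)$, which gives \eqref{affine}. The bounds \eqref{tail} are Cauchy's inequality and Schwarz's lemma in $r$. We also use Schwarz's lemma in the following form, valid for any norms: if $F$ is holomorphic and bounded by $M$ on the ball of center $z$ and radius $\sigma$, then
\begin{equation}\label{schwarz}
|F(z+\zeta)-F(z)|\le 2M|\zeta|/\sigma\qquad(|\zeta|<\sigma).
\end{equation}

\subsection{The operator}
Let $\E(s,\rho)$ be the affine Banach space of triplets $x=(G,P,\lambda)$ such that $G-\id\in\A(s,\rho)$ is affine, $G$ satisfies \eqref{normalization}, $P-L\in\A(s,\rho)\cap\ker J$, and $\lambda\in\Lambda$. Each of the three entries is measured by $|\cdot|_{s,\rho}$. By Lemma \ref{l:conj},
\[
\phi(G,P,\lambda)=T_\lambda\circ G\circ P\circ G^{-1}
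\]
defines a holomorphic map from a neighborhood of $x_0=(\id,L,0)$ in $\E(s,\rho)$ to $L+\A(s/2,\rho/2)$.

Conjugation by the dilation $(\theta,r)\mapsto(\theta,\rho r)$ is an isometry from $\A(s,\rho)$ onto $\A(s,1)$. It preserves $L$, $\Lambda$ and \eqref{normalization}, and commutes with $\phi$, with $J$ and with the operators of the next section. Hence every statement proved for $\rho=1$ holds for all $\rho$, \emph{with the same constants}.

\section{The difference equation}\label{s:difference}

Write $f_+(\theta)=f(\theta+2\pi\alpha)$. For an affine map $X=(u,v+wr)$ let
\[
\DD X=X\circ L-L'\cdot X=\big(u_+-u,\ v_+-Av+(w_+A-Aw)\,r\big).
\]
Expand the entries of $u,v,w$ in Fourier series, in a basis of eigenvectors of $A$. Then $\DD$ is diagonal. It multiplies the $k$-th coefficient of $u_i$, $v_i$, $w_{il}$ respectively by
\begin{equation}\label{divisors}
e^{2\pi ik\cdot\alpha}-1,\qquad e^{2\pi ik\cdot\alpha}-a_i,\qquad e^{2\pi ik\cdot\alpha}a_l-a_i.
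\end{equation}
Call a term \emph{resonant} if its multiplier vanishes. By \eqref{dio} this requires $k=0$, so the resonant terms span $\ker\DD=\Lambda$.

Let $\Pi h\in\Lambda$ be the sum of the resonant terms of $Jh$. Then $\Pi$ is a projection, $\Pi J=J\Pi=\Pi$ and $\Pi\DD=0$. Since $\Pi h$ does not depend on $\theta$, \eqref{affine} and \eqref{tail} give
\begin{equation}\label{Pi}
|\Pi h|_{s,\rho}\le C|h|_{s',\rho'}\qquad\text{for }\rho'\le\rho\text{ and all }s,s'>0.
\end{equation}
The normalization \eqref{normalization} reads $\Pi_0(G-\id)=0$, where $\Pi_0X=\Pi(X(0,\cdot))$. Note also that $\lambda\mapsto\lambda\circ L=(\beta,b+BAr)$ is an automorphism of $\Lambda$.

\begin{lemma}\label{l:diff}
There is a linear operator $S$, with affine values, such that $\DD S=J-\Pi$ and
\[
|Sh|_{s-\sigma,\rho}\le C\sigma^{-\tau-n}|h|_{s,\rho}\qquad(0<\sigma<s\le1),
\]
where $C$ does not depend on $s,\sigma,\rho$.
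\end{lemma}

\begin{proof}
Take $\rho=1$. Divide each non resonant term of $Jh$ by its multiplier \eqref{divisors}, and drop the resonant ones. The $k$-th Fourier coefficients of $Jh$ are at most $Ce^{-|k|s}|h|_{s,1}$. The estimate follows from \eqref{dio} and from $\sum_k(1+|k|)^\tau e^{-|k|\sigma}\le C\sigma^{-\tau-n}$.
\end{proof}

\section{Inversion of the operator $\phi$}\label{s:inversion}

\begin{thm}\label{main}
Let $0<s<s_0\le1$. There are $\eps,\eta>0$ with the following property. For every $\rho>0$ and every $Q$ with $|Q-L|_{s_0,\rho}<\eps$, the equation $\phi(x)=Q$ has exactly one solution $x=\psi(Q)$ in the open ball of $\E(s,\rho/2)$ of center $x_0$ and radius $\eta$. The map $\psi$ is holomorphic, and $\psi(Q)$ is real when $Q$ is.
\end{thm}

Theorem \ref{A} is a special case. Indeed $J(P^0-L)=0$, so if $P^0-L$ is bounded and holomorphic on some $D(s_0,\bar\rho)$, then $|P^0-L|_{s_0,\rho}\to0$ as $\rho\to0$, by \eqref{tail}. For every small $\rho$, the two balls of Theorem \ref{main} are therefore neighborhoods of $P^0$ and of $(\id,P^0,0)$, and $\psi(P^0)=(\id,P^0,0)$ by uniqueness.

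We prove Theorem \ref{main} for $\rho=1$. In this section the constants $C$ may depend on $s$ and $s_0$, but not on the index $j$ or on the number $\delta$ below.

\subsection{The space of sequences}
Put $s_\infty=(s+s_0)/2$ and, for $j\ge0$,
\[
s_j=s_\infty+\frac{s_0-s_\infty}{j+1},\qquad \sigma_j=\frac{s_j-s_{j+1}}2,\qquad \rho_j=4^{-j}.
\]
Thus $\sum\sigma_j\le1/4$, and $1/\sigma_j$ is a polynomial in $j$. Write $D_j=D(s_j,\rho_j)$ and $\|\cdot\|_j=|\cdot|_{s_j,\rho_j}$. Our Banach space is
\[
\HH=\Big\{\bh=(h_j)_{j\ge0}\ :\ h_j\in\A(s_j,\rho_j),\quad \|\bh\|=\sup_j2^j\|h_j\|_j<\infty\Big\}.
\]
To $\bh\in\HH$ and $\mu\in\Lambda$ we associate
\begin{gather*}
X_0=Sh_0+\mu,\qquad X_j=Sh_j\quad(j\ge1),\\
H_j=L+h_j,\qquad g_j=\id+X_j,\qquad G_j=g_0\circ\dots\circ g_{j-1},\qquad G_0=\id.
\end{gather*}
The parameter $\mu$ will serve to meet the normalization.

Let $(\bh,\lambda,\mu)$ range over the ball of radius $\delta$ in $\HH\times\Lambda\times\Lambda$. By Lemma \ref{l:diff}, and because $2^{-j}\sigma_j^{-\tau-n-2}$ is bounded,
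\begin{equation}\label{small}
|X_j|_{s_j-\sigma_j,\rho_j}+\|h_{j+1}\|_{j+1}\le C\delta\sigma_j^2\le\sigma_j^2
\end{equation}
for all $j$, provided $\delta$ is small. We shall not meet the small divisors again.

\begin{lemma}\label{l:product}
We have $|G_j-\id|_{s_\infty,1}\le C\delta$, and $G_j$ converges in this norm to a map $G$. The map $G-\id$ is affine and depends holomorphically on $(\bh,\mu)$.
\end{lemma}

\begin{proof}
Use the plain maximum norm, on the domains $E_j=D(s_j,s_j)$. The $2\sigma_j$-neighborhood of $E_{j+1}$ lies in $E_j$, and $|X_j|\le\sigma_j^2$ on $E_{j+1}$ by \eqref{affine} and \eqref{small}. So $g_j(E_{j+1})\subset E_j$. The affine maps $F_j=G_j-\id$ satisfy
\[
F_{j+1}=F_j\circ g_j+X_j.
\]
Summing \eqref{small}, we get $|F_j|\le\min(C\delta,1)$ on $E_j$. By \eqref{schwarz} it follows that $|F_{j+1}-F_j|\le\sigma_j+\sigma_j^2$ on $E_{j+1}$. Hence $F_j$ converges uniformly on $D(s_\infty,s_\infty)$, and uniformly in $(\bh,\mu)$. We conclude by \eqref{affine} and Lemma \ref{l:holo}.
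\end{proof}

\subsection{Existence}
We gather the equations \eqref{chain} and the normalization in one map,
\[
\Theta(\bh,\lambda,\mu)=\big(\by,\ \Pi_0(G-\id)\big),\qquad
y_0=T_\lambda\circ H_0-L,\qquad y_{j+1}=g_j\circ H_{j+1}-H_j\circ g_j .
\]

\begin{prop}\label{p:Theta}
The map $\Theta$ fixes $0$ and is a biholomorphism between two neighborhoods of $0$ in $\HH\times\Lambda\times\Lambda$.
\end{prop}

\begin{proof}
\emph{$\Theta$ is bounded on the $\delta$-ball.} This is clear for $y_0=h_0+\lambda\circ(L+h_0)$, and Lemma \ref{l:product} takes care of the last component. Since $\DD X_j=(J-\Pi)h_j$, we have
\begin{equation}\label{y}
y_{j+1}=h_{j+1}-h_j\circ g_j+(J-\Pi)h_j+\big[X_j\circ(L+h_{j+1})-X_j\circ L\big].
\end{equation}
By \eqref{small}, $g_j(D_{j+1})\subset D_j$. As $\rho_j=4\rho_{j+1}$, the first three terms are at most $C2^{-j}$ in the norm $\|\cdot\|_{j+1}$. For the bracket, use the norm $|\cdot|_{\rho_{j+1}}$ on $\C^n\times\C^m$. The $\sigma_j$-neighborhood of $L(D_{j+1})$ lies in $D(s_j-\sigma_j,(|A|+1)\rho_{j+1})$, where $X_j$ is bounded by $C\sigma_j^2$, by \eqref{affine} and \eqref{small}. Also $\|h_{j+1}\|_{j+1}<\sigma_j$. So the bracket is defined on $D_{j+1}$, and by \eqref{schwarz} it is at most $C\sigma_j\|h_{j+1}\|_{j+1}\le C2^{-j}$.

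Thus $\|\by\|\le C$, and $\Theta$ is holomorphic by Lemma \ref{l:holo}.

\smallskip
\emph{$\Theta'(0)$ is invertible.} We may now differentiate each component separately. For fixed $j$, both $h_j\circ g_j-h_j$ and the bracket in \eqref{y} vanish to second order at the origin. Moreover $G=\id+\mu$ when $\bh=0$. Hence the equation $\Theta'(0)\cdot(\bh,\lambda,\mu)=(\by,z)$ reads
\[
h_0+\lambda\circ L=y_0,\qquad h_{j+1}-Kh_j=y_{j+1},\qquad \mu+\ell(\bh)=z,
\]
where $K=1-J+\Pi$ and $\ell:\HH\to\Lambda$ is a bounded linear map. The last equation determines $\mu$ once $\bh$ is known. Since $K$ is a projection that fixes $\Lambda$, the other equations are equivalent to
\[
h_j=y_j+\sum_{i<j}Ky_i-\lambda\circ L\qquad(j\ge0).
\]
If $\bh\in\HH$, then $\Pi h_j=\sum_{i\le j}\Pi y_i-\lambda\circ L$ tends to $0$, by \eqref{Pi}. So the only possible solution is
\[
\lambda\circ L=\sum_{i\ge0}\Pi y_i,\qquad
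h_j=y_j+\sum_{i<j}(1-J)y_i-\sum_{i\ge j}\Pi y_i .
\]
It does lie in our space: by \eqref{tail} and \eqref{Pi}, $\|\lambda\|_0\le C\|\by\|$ and
\[
\|h_j\|_j\le\Big(2^{-j}+3\sum_{i<j}4^{i-j}2^{-i}+C\sum_{i\ge j}2^{-i}\Big)\|\by\|\le(4+2C)\,2^{-j}\|\by\|.
\]
The proposition follows from the inverse function theorem.
\end{proof}

For $Q$ close to $L$ in the norm $\|\cdot\|_0$, set
\[
(\bh,\lambda,\mu)=\Theta^{-1}\big((Q-L,0,0,\dots),\,0\big).
\]
Then $G$ is normalized and \eqref{chain} holds. By induction, $H_0\circ G_j=G_j\circ H_j$ on $D_j$. If $Q-L$ is small enough, Lemmas \ref{l:product} and \ref{l:conj} show that the maps $G_j^{-1}\circ H_0\circ G_j$ belong to $L+\A(s,1/2)$ and converge there to
\[
P:=G^{-1}\circ H_0\circ G.
\]
For $j\ge1$, the $j$-th of these maps coincides with $H_j$ on $D(s,\rho_j)$, and $|Jh_j|_{s,1/2}\le2\|h_j\|_j$ by \eqref{affine} and \eqref{tail}. Therefore
\[
J(P-L)=\lim_j Jh_j=0.
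\]
So $\psi(Q):=(G,P,\lambda)$ belongs to $\E(s,1/2)$, and $\phi(\psi(Q))=T_\lambda\circ H_0=Q$. The map $\psi$ is holomorphic by construction, and $\psi(L)=x_0$.

\subsection{Uniqueness}
First, the differential
\[
\phi'(x_0)\cdot(X,Y,\lambda)=\DD X+Y+\lambda\circ L
\]
is injective. Suppose the right hand side vanishes. Applying $1-J$ gives $Y=0$, and applying $\Pi$ gives $\lambda=0$. Then $X\in\ker\DD=\Lambda$, so $X=\Pi_0X=0$.

The existence part, applied with other widths, gives a holomorphic right inverse $\tilde\psi$ of $\phi$, from a neighborhood of $L$ in $L+\A(s/2,1/4)$ to $\E(s/4,1/8)$, with $\tilde\psi(L)=x_0$. Choose $\eta$ so that $\phi$ maps the $\eta$-ball of $\E(s,1/2)$ into that neighborhood. Given $x$ in this ball, consider the curves
\[
x(t)=x_0+t(x-x_0),\qquad \tilde x(t)=\tilde\psi(\phi(x(t))).
\]
They are holomorphic on a disc of radius larger than $1$, both start at $x_0$, and $\phi(\tilde x(t))=\phi(x(t))$ for small $t$. If they were distinct, we would have $\tilde x(t)-x(t)=t^d\xi+O(t^{d+1})$ with $\xi\ne0$, and so
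\[
0=\phi(\tilde x(t))-\phi(x(t))=t^d\,\phi'(x_0)\cdot\xi+O(t^{d+1}).
\]
This contradicts the injectivity of $\phi'(x_0)$. Hence $x=\tilde\psi(\phi(x))$, and $\phi$ is injective on the $\eta$-ball.

Finally, choose $\eps$ so that $\psi$ maps the $\eps$-ball into the $\eta$-ball. The involution $h(z)\mapsto\overline{h(\bar z)}$ preserves these balls and commutes with $\phi$. By uniqueness, $\psi(Q)$ is real when $Q$ is. This proves Theorem \ref{main}, and with it Theorem \ref{A}. \qed

\section{Parameters and translated tori}\label{s:translated}

\subsection*{Dependence on the frequencies}
Let $\nu=(\tilde\alpha,\tilde A)$ vary near $(\alpha,A)$ in $\R^n\times\R[A]$, where $\R[A]$ is the space of real polynomials in $A$. In other words we move the eigenvalues of $A$; moving its eigenspaces is just a linear change of the variable $r$. We keep the space $\Lambda$, the projection $\Pi$ and the normalization attached to $A$. The next statement gives the Whitney smoothness of the normal form.

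\begin{prop}\label{p:param}
After decreasing $\eps$, independently of $\rho$, the map $\psi$ extends to a $C^\infty$ map $(\nu,Q)\mapsto(G,P,\lambda)$, real for real $Q$, such that $Q=T_\lambda\circ G\circ P\circ G^{-1}$. If $Q$ is real and $\nu$ satisfies \eqref{dio}, then $P\in U(\tilde\alpha,\tilde A)$.
\end{prop}

\begin{proof}
Let $L_\nu$ and $\DD_\nu$ correspond to $\nu$. We cut off the divisors in the usual way. Take a smooth radial function $\chi:\C\to[0,1]$ that vanishes near $0$ and equals $1$ for $|z|\ge1$. Define $S_\nu$ like $S$, dropping the same terms and using the multipliers $d$ of $\DD_\nu$, but with $\chi(|k|^\tau d/\gamma)/d$ in place of $1/d$ when $k\neq0$.

Define $\Theta_\nu$ with $S_\nu$ in place of $S$, by $y_0=T_\lambda\circ(L_\nu+h_0)-L$ and by formula \eqref{y} with $L_\nu$ in place of $L$, adding $\DD_\nu\mu$ to $y_1$. If $\nu$ satisfies \eqref{dio}, then $\DD_\nu S_\nu=J-\Pi$, so that again $y_{j+1}=g_j\circ H_{j+1}-H_j\circ g_j$, with $H_j=L_\nu+h_j$.

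Consider the two sequences $X_j(\theta,r)$ and $X_j(\theta+2\pi\tilde\alpha,r)$. They are obtained from $(\bh,\mu)$ by Fourier multipliers, each $\nu$-derivative of which grows polynomially in $k$. As in Lemma \ref{l:diff} and \eqref{small}, they are therefore $C^\infty$ functions of $(\nu,\bh,\mu)$ for the norm $\sup_j\sigma_j^{-2}|\cdot|_{s_j-\sigma_j,\rho_j}$. Our bounds on $G$ and on \eqref{y} used only that this norm is at most $1$. So $\Theta_\nu$ is a bounded, hence holomorphic, function of $\nu,\bh,\lambda,\mu$ and of the two sequences, regarded as independent variables.

It follows that $\Theta_\nu(\bh,\lambda,\mu)$ is jointly $C^\infty$. For real $\nu$ it commutes with complex conjugation. We solve $\Theta_\nu=((Q-L,0,\dots),0)$ by the implicit function theorem, and define $P$ and compute $J(P-L_\nu)$ as before.
\end{proof}

\subsection*{Elimination of $B$ and $\beta$}
The argument is now finite dimensional, and follows \cite{Massetti}.

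\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
For real $a,a'$ we have $|e^{it}a-a'|\ge\frac12|a|\,|e^{2it}-1|$. So $(\alpha,\tilde A)$ satisfies \eqref{dio}, with the same constants, for all $\tilde A\in\R[A]$ near $A$. Apply Proposition \ref{p:param} to
\[
Q_c(\theta,r)=Q(\theta,c+r)-(0,Ac),\qquad c\in\R^m\text{ small}.
\]
We obtain $\beta,b,B$ as smooth functions of $(c,\tilde A,Q)$ that vanish at $(0,A,P^0)$. Since the eigenvalues of $A$ are simple, $B\in\R[A]$.

Differentiate $Q_c\circ G=T_\lambda\circ G\circ P$ at that point in a direction $(\dot c,\dot A)$, and write $\dot G=(u,v+wr)$. At $r=0$ the second component gives $v_+-Av+\dot b=0$. Applying $\Pi$ and then the normalization, we find $\dot b=0$ and $v=0$. The remaining affine terms give
\[
u_+-u+\dot\beta=p_1\dot c\qquad\text{and, if $\dot c=0$,}\qquad w_+A-Aw+\dot BA+\dot A=0.
\]
Applying $\Pi$, we get $\dot\beta=\bar p_1\dot c$, where $\bar p_1$ is the average of $p_1$, and $\dot B=-\dot AA^{-1}$ when $\dot c=0$.

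For $c=0$, the implicit function theorem solves $B=0$ for $\tilde A$. This is Theorem \ref{B}. If $\bar p_1$ is invertible, it solves $(\beta,B)=0$ for $(c,\tilde A)$. Then
\[
Q=T_{(0,\,b+Ac-c)}\circ\hat G\circ P\circ\hat G^{-1},\qquad \hat G=T_{(0,c)}\circ G,
\]
which is Theorem \ref{C}.
\end{proof}

\appendix
\section{Holomorphic maps and inversion of a conjugacy}

The inverse function theorem we use is the classical one: a holomorphic map between complex Banach spaces, whose differential at a point has a bounded inverse, is biholomorphic near that point. Section \ref{s:translated} uses the classical $C^\infty$ implicit function theorem in Banach spaces.

The spaces $\A(s,\rho)$ and $\HH$ are closed subspaces of spaces $\ell^\infty(I)$, the coordinates being weighted values at points. The value at a point of a composition of holomorphic maps is holomorphic in any parameter on which these maps depend holomorphically. The following standard criterion therefore applies to all our operators.

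\begin{lemma}\label{l:holo}
Let $f=(f_i)$ be a bounded map from an open set of a complex Banach space to a closed subspace of $\ell^\infty(I)$. If each $f_i$ is holomorphic along complex lines, then $f$ is holomorphic.
\end{lemma}

\begin{proof}
Each $f_i$ is bounded and holomorphic along lines, hence holomorphic. Cauchy's inequalities give $|f_i'(x)|\le C$ and $|f_i(x+\xi)-f_i(x)-f_i'(x)\xi|\le C|\xi|^2$ for small $\xi$, with $C$ independent of $i$. So $f$ is complex differentiable at $x$.
\end{proof}

\begin{lemma}\label{l:conj}
Let $0<s<s'$ and $0<\rho<\rho'$. Let $G-\id$ and $H-L$ be small enough in $\A(s',\rho')$, with $G-\id$ affine. Then $G$ has a two-sided inverse over a fixed strip wider than $|\Im\theta|<s$. The maps $G^{-1}\circ H\circ G$ and $G\circ H\circ G^{-1}$ belong to $L+\A(s,\rho)$ and depend holomorphically on $(G,H)$.
\end{lemma}

\begin{proof}
Let $d=(s'-s)/4$, write $G=(\varphi,R_0+R_1r)$ with $\varphi=\id+u$, and assume $|u|\le d/2$. By Cauchy's inequality $|u'|\le1/2$ on the strip of width $s+3d$, so $\varphi$ is injective there. For $|\Im\theta|<s+2d$, the iterates of the contraction $z\mapsto\theta-u(z)$, started at $\theta$, converge uniformly to a preimage $\varphi^{-1}(\theta)$. It is holomorphic in $\theta$ and $u$, and $\varphi^{-1}\circ\varphi=\id$ on the strip of width $s+d$. Since $R_1$ is close to $I$,
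\[
G^{-1}(\theta,r)=\big(z,\ R_1(z)^{-1}(r-R_0(z))\big),\qquad z=\varphi^{-1}(\theta).
\]
Thus $G^{-1}-\id$ is affine, and small when $G-\id$ is. As $L$ preserves each strip, both compositions are defined on $D(s,\rho)$ and stay at bounded distance from $L$. Lemma \ref{l:holo} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Alazard and C. Shao, \emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{Arnold} V. I. Arnold, \emph{Proof of a theorem of A. N. Kolmogorov on the preservation of conditionally periodic motions under a small perturbation of the Hamiltonian}, Uspehi Mat. Nauk \textbf{18} (1963), no.~5, 13--40.

\bibitem{Fejoz} J. F\'ejoz, \emph{A simple proof of the invariant torus theorem}, arXiv:1005.5604.

\bibitem{GvS} M. Garay and D. van Straten, \emph{Fixed point theorems for small divisors problems}, arXiv:2504.19808.

\bibitem{Irwin} M. C. Irwin, \emph{On the stable manifold theorem}, Bull. London Math. Soc. \textbf{2} (1970), 196--198.

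\bibitem{KK1} H. Koch and S. Koci\'c, \emph{Renormalization of vector fields and Diophantine invariant tori}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1559--1585.

\bibitem{KK2} H. Koch and S. Koci\'c, \emph{A renormalization group approach to quasiperiodic motion with Brjuno frequencies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1131--1146.

\bibitem{KK3} H. Koch and S. Koci\'c, \emph{A renormalization approach to lower-dimensional tori with Brjuno frequency vectors}, J. Differential Equations \textbf{249} (2010), 1986--2004.

\bibitem{Kolmogorov} A. N. Kolmogorov, \emph{On conservation of conditionally periodic motions for a small change in Hamilton's function}, Dokl. Akad. Nauk SSSR \textbf{98} (1954), 527--530.

\bibitem{Massetti} J. E. Massetti, \emph{Normal form \`a la Moser for diffeomorphisms and generalization of R\"ussmann's translated curve theorem to higher dimension}, arXiv:1608.03500 (2016); published version in Anal. PDE \textbf{11} (2018), 149--170.

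\bibitem{MassettiFlows} J. E. Massetti, \emph{Normal forms for perturbations of systems possessing a Diophantine invariant torus}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2176--2222.

\bibitem{Moser62} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), 1--20.

\bibitem{Moser67} J. Moser, \emph{Convergent series expansions for quasi-periodic motions}, Math. Ann. \textbf{169} (1967), 136--176.

\bibitem{Poschel} J. P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011), 17--23.

\bibitem{Russmann70} H. R\"ussmann, \emph{Kleine Nenner I: \"Uber invariante Kurven differenzierbarer Abbildungen eines Kreisringes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1970), 67--105.

\bibitem{Russmann10} H. R\"ussmann, \emph{KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character}, Discrete Contin. Dyn. Syst. Ser. S \textbf{3} (2010), 683--718.

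\bibitem{Zehnder} E. Zehnder, \emph{Generalized implicit function theorems with applications to some small divisor problems, I}, Comm. Pure Appl. Math. \textbf{28} (1975), 91--140.

\end{thebibliography}

\end{document}
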